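\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sca}{\mathcal{S}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Hot spots and small total curvature]{Interior hot spots on simply connected surfaces with arbitrarily small total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m$ we construct positively curved metrics on the disc, with fixed area and arbitrarily small total curvature, whose first $m$ Neumann eigenvalues are simple and arbitrarily small, and whose corresponding nonconstant eigenfunctions attain both their maximum and their minimum only in the interior. The curvature may be taken small on any scale weaker than $L\log L$. This is optimal: if the positive part of the curvature is small in $L\log L$, then no second Neumann eigenfunction has an interior critical point.
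\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be an eigenfunction for the first positive Neumann eigenvalue $\mu_2$ of the Laplacian. Rauch's hot spots conjecture predicts that the extreme values of $u$ are taken on the boundary; see~\cite{babu}. In the plane the answer depends on the topology. There are counterexamples with two holes~\cite{buwe} and with one hole~\cite{burd}, while a recent preprint of OpenAI~\cite{open} shows that on a smooth simply connected domain $u$ has no interior critical point.

On surfaces the curvature matters as well. Freitas~\cite{frei} found rotationally symmetric metrics on the disc, with positive curvature and area $\pi$, whose first $m$ eigenvalues are simple and arbitrarily small and have radial eigenfunctions. The second Neumann eigenfunction then has a closed nodal line, its maximum at the centre and its minimum on the boundary. The total curvature of these examples is close to $2\pi$. Sufficiently large spherical caps also have interior hot spots (see~\cite{blmn}), and their total curvature exceeds $2\pi$.

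In the other direction, Deng, Jiang, Yang and Zou~\cite{djyz} excluded interior critical points for simply connected Lipschitz domains in the Euclidean and hyperbolic planes, and for those compactly contained in a hemisphere which satisfy $\mu_2>2$. Deng, Jiang and Yang~\cite{djy} then did so for variable nonpositive curvature.

Our aim is to determine how much positive curvature a counterexample needs. We show that any positive amount of total curvature suffices, even to move both extrema of any finite number of eigenfunctions into the interior. A small amount must, however, be exponentially concentrated. This follows from an extension of the smooth case of the theorem in~\cite{djy} to surfaces whose positive curvature is small in $L\log L$.

\section{Main results}

Throughout, $\sca$ is the closed unit disc with a smooth Riemannian metric, $|\sca|$ is its area, $K$ its Gaussian curvature and $K^+=\max(K,0)$. For a continuous nondecreasing function $\phi:[0,\infty)\to[1,\infty)$ we define the scale invariant quantity
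\[
\omega_\phi(\sca)=\int_\sca K^+\,\phi\bigl(|\sca|K^+\bigr)\,dA .
\]
We write $\omega(\sca)$ when $\phi=1$, and $\omega_{\log}(\sca)$ when $\phi(t)=\log(e+t)$.

\begin{theorem}\label{t1}
Let $m\geq2$ and $\eps>0$, and suppose that $\phi(t)=o(\log t)$ as $t\to\infty$. There is a smooth metric on the disc with positive curvature, area $\pi$ and
\[
\int_\sca K\,dA\leq\omega_\phi(\sca)<\eps
\]
whose first $m$ Neumann eigenvalues are simple and smaller than $\eps$, and whose eigenfunctions satisfy
\[
\min_{\sca}u_j<\min_{\partial\sca}u_j\leq\max_{\partial\sca}u_j<\max_{\sca}u_j,
\qquad j=2,\ldots,m.
\]
\end{theorem}

The function $\phi$ cannot be allowed to grow like the logarithm.

\begin{theorem}\label{t2}
There is an absolute constant $c_0>0$ such that, if $\omega_{\log}(\sca)\leq c_0$, then no second Neumann eigenfunction of $\sca$ has an interior critical point. In particular, its extrema are attained only on the boundary.
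\end{theorem}

Nothing is assumed here about the negative curvature, the shape of the boundary, or the size and multiplicity of $\mu_2$. For $1<q\leq\infty$ the hypothesis holds when $|\sca|^{1-1/q}\|K^+\|_{L^q}$ is below a constant depending only on $q$, whereas by Theorem~\ref{t1} no such criterion exists for $q=1$. For instance, the conjecture holds for every smooth disc with $K\leq1$ and area below an absolute constant. We also obtain the rate at which the curvature of a counterexample has to concentrate.

\begin{corollary}\label{c3}
Let $M(\eps)$ be the infimum of $|\sca|\max K$ over all $\sca$ with $\omega(\sca)\leq\eps$ for which a second Neumann eigenfunction attains its maximum in the interior. There are absolute constants $c,C>0$ such that, for all small $\eps$,
\[
e^{c/\eps}\leq M(\eps)\leq e^{C/\eps}.
\]
The upper bound is realised by metrics of positive curvature.
\end{corollary}

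We do not determine the best values of $c_0$, $c$ and $C$. Two features of the examples in~\cite{frei} are absent from Theorem~\ref{t1}, namely the small Dirichlet eigenvalues and the closed nodal lines. Remark~\ref{nodal} shows that small total curvature rules out the former and, in the Neumann case, the latter.

As in~\cite{frei}, we treat the surface as an inhomogeneous membrane, but we modify the density near the hottest \emph{boundary} point. The density is raised and then lowered again over $2L$ logarithmic scales by a factor which carries no curvature, and curvature of order $1/L$ is inserted at the middle scale. The high density there amplifies the effect of this curvature, and the boundary maximum becomes a saddle.

The proof of Theorem~\ref{t2} starts from Rohleder's variational principle for gradients~\cite{rohl}. The idea of testing it with boundary multipliers appears in~\cite{open,djyz}, and we use the test fields constructed in~\cite{djy}. We replace the application of H\"ormander's estimate in~\cite{djy} by an identity valid for curvature of either sign. The main new step, Proposition~\ref{expo}, is an exponential integrability estimate in terms of the remainders in this identity.

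\section{Conformal metrics on the disc}

By uniformisation we may write the metric as $p\,|dz|^2$, where $z=x+iy=re^{i\theta}$ ranges over the unit disc $D$ and $p$ is smooth and positive on $\overline D$. From now on $\nabla$ and $\Delta=4\partial\db$ are the Euclidean operators, $dA=p\,dx\,dy$, and integrals with no indicated measure are Lebesgue integrals. We put $\sigma=1-r^2$. The curvature and the eigenvalue equation are
\[
K=-\frac{\Delta\log p}{2p},\qquad -\Delta u=\mu pu .
\]
The Neumann eigenvalues are $0=\mu_1<\mu_2\leq\cdots$, and $\lambda_1$ is the first Dirichlet eigenvalue.

Suppose that $p_n\to p$ in $L^q(D)$ for every finite $q$. By the min--max principle and $W^{2,q}$ estimates the eigenvalues converge, and suitably normalised eigenfunctions of a simple eigenvalue converge in $C^1(\overline D)$. Thus simplicity, together with the inequality $\max_{\overline D}u>\max_{\partial D}u$, is stable under such perturbations.

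We shall use the inequalities of Szeg\H{o}--Bandle and Nehari~\cite{band,neha}: if $\log p$ is subharmonic, then
\begin{equation}\label{sn}
\mu_2|\sca|\leq\pi (j'_{1,1})^2<3.4\,\pi,\qquad \lambda_1|\sca|\geq\pi j_{0,1}^2>5.78\,\pi .
\end{equation}
Also, when $|\sca|=1$, Young's inequality $st\leq s\log(1+s/\kappa)+\kappa e^t$ gives
\begin{equation}\label{young}
\int K^+\Phi\,dA\leq\omega_{\log}(\sca)\log\frac e\kappa+\kappa\int e^\Phi dA
\qquad(\Phi\geq0,\ 0<\kappa\leq1).
\end{equation}

\begin{lem}\label{small}
Let $P$ solve $-\Delta P=K^+p$ with $P=0$ on $\partial D$. If $|\sca|=1$ and $\omega_{\log}(\sca)$ is below an absolute constant, then
\[
0\leq P\leq\tfrac1{100},\qquad p\sigma^2\leq\tfrac13,\qquad \mu_2\leq11,\qquad\lambda_1\geq17 .
\]
\end{lem}

\begin{proof}
Let $\eta=\max P$ and $p_0=pe^{-2P}$. Then $\log p_0$ is subharmonic, so $\pi p_0(0)\leq\int p_0\leq1$. Composing with automorphisms of $D$ we find $\pi p\sigma^2\leq e^{2\eta}$, and hence $\int r^{-1}dA\leq4e^{2\eta}$. We may assume that $P(0)=\eta$. Then~\eqref{young} with $\kappa=e^{-2\eta}/100$ gives
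\[
2\pi\eta=\int K^+\log\frac1r\,dA\leq(6+2\eta)\,\omega_{\log}(\sca)+\frac1{25}.
\]
So $\eta\leq1/100$ if $\omega_{\log}(\sca)$ is small. The eigenvalue bounds follow from~\eqref{sn} for $p_0$ and from $p_0\leq p\leq e^{2\eta}p_0$.
\end{proof}

\begin{rem}\label{nodal}
Suppose only that $\omega(\sca)\leq1$, and let $\beta=1-1/(2\pi)$. By Huber's inequality~\cite{hube}, a subdomain of area $a$ has squared perimeter at least $4\pi\beta a$. Symmetrisation then gives $\lambda_1|\sca|\geq\pi\beta j_{0,1}^2>4.8\pi$. The area $a(r)$ of $\{|z|<r\}$ satisfies $2\pi ra'\geq4\pi\beta a$, so $a(r)\leq r^{2\beta}|\sca|$ and $\int r^2dA\geq\beta|\sca|/(1+\beta)$. After an automorphism of $D$ the functions $x$ and $y$ have mean zero. Testing with them gives $\mu_2|\sca|\leq2\pi(1+\beta)/\beta<4.4\pi$. Hence $\mu_2<\lambda_1$, and no second Neumann eigenfunction has a closed nodal line.
\end{rem}

\section{Proof of Theorem~\ref{t1}}

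We move the extrema into the interior one at a time.

\begin{prop}\label{push}
Let $\mu_j$, $j\geq2$, be a simple eigenvalue for $p$, with eigenfunction $u$. Suppose that the maximum of $u|_{\partial D}$ is positive, nondegenerate and attained at only one point. Then for all large $L$ there is a smooth function $\rho_L\geq1/2$ on $\overline D$ such that:
\begin{enumerate}
\item[(i)] as $L\to\infty$, $\rho_L\to1$ in $C^2_{\rm loc}(D)$ and in $L^q(D)$ for every finite $q$;
\item[(ii)] $-\Delta\log\rho_L$ is positive, has integral $\pi\gamma/L$ with $\gamma$ an absolute constant, is $O(e^{2L})$ everywhere, and is $O(1)$ off a set of measure $O(e^{-L})$;
\item[(iii)] the $j^{\rm th}$ eigenfunction $U$ of $p\rho_L$, normalised so as to converge to $u$, satisfies $\max_{\overline D}U>\max_{\partial D}U$.
\end{enumerate}
\end{prop}

\begin{proof}
Map $D$ conformally onto the upper half-plane $H$, sending the maximum point to $0$. In this proof $\zeta=x+iy\in H$ and $r=|\zeta|$, and $p=O((1+r)^{-4})$ denotes the conformal factor on $H$.

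\smallskip
\emph{The density.} Let $\delta=e^{-L}$, $\kappa=L^{-1/4}$ and
\[
g=1+\kappa\log\frac{(\zeta+i)(\zeta+i\delta^2)}{(\zeta+i\delta)^2},\qquad
\psi_\delta=\frac{\delta y}{\delta^2+r^2},\qquad
\rho=|g|^2\Bigl(1+\frac\gamma L\psi_\delta\Bigr),
\]
where $g(0)=g(\infty)=1$ and $\gamma$ will be fixed below. Put
\[
T(r)=\bigl(L-|\log(r/\delta)|\bigr)^+,\qquad \Lambda_t(r)=\min(r/t,t/r)^{1/2},
\]
and let $\mathbf 1$ be the indicator function of $\{\delta^2\leq r\leq1\}$. On $\overline H$ we have $\log|\zeta+it|=\log\max(r,t)+O(\Lambda_t^2)$, and
\[
\re g=1+\kappa T+\kappa\,O(\Lambda_1^2+\Lambda_\delta^2+\Lambda_{\delta^2}^2),\qquad
\im g=\kappa\,O(\mathbf 1+\Lambda_1^2+\Lambda_{\delta^2}^2).
\]
For large $L$ it follows that $\rho\geq1/2$ and that
\begin{equation}\label{rho1}
|\rho-1|\leq C\kappa(1+\log^2r)\quad(r\leq1),\qquad |\rho-1|\leq C\kappa/r\quad(r\geq1).
\end{equation}
Moreover $T\leq\min(L,|\log r|,|\log(r/\delta^2)|)$, $\psi_\delta\leq\Lambda_\delta^2$ and
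\[
\bigl||g|^2-\kappa^2L^2\bigr|\leq C\kappa L\,(1+|\log(r/\delta)|).
\]
Therefore
\begin{equation}\label{rho2}
\begin{gathered}
\rho-1=(2\kappa T+\kappa^2T^2)+\gamma\kappa^2L\,\psi_\delta+\mathcal R,\\
|\mathcal R|\leq C\mathcal R^*,\qquad
\mathcal R^*=\kappa\Lambda_1+\kappa\Lambda_{\delta^2}+\kappa^2L\Lambda_\delta+\kappa^2\mathbf 1,
\end{gathered}
\end{equation}
where $C$ is independent of $\gamma$ as soon as $\kappa L\geq\gamma$.

We shall take $\rho_L(\zeta)=\rho(\zeta-a_L)$ with real $a_L\to0$. This is smooth on $\overline D$, and (i) follows from the definition and~\eqref{rho1}. The function $\log|g|$ is harmonic, while
\[
-\Delta\psi_\delta=\frac{8\delta^3y}{(\delta^2+r^2)^3},\qquad
|\nabla\psi_\delta|\leq\frac{\delta}{\delta^2+r^2},
\]
with equality on the boundary. So, in disc coordinates, $-\Delta\log\rho$ is positive and at most $C\delta^2(1+r)^4(\delta^2+r^2)^{-2}$, which is bounded for $r\geq\sqrt\delta$. Its integral is $\gamma L^{-1}\int_{\mathbb R}\partial_y\psi_\delta\,dx=\pi\gamma/L$. This proves (ii).

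\smallskip
\emph{The choice of $a_L$.} Let $U^a$ be the $j^{\rm th}$ eigenfunction for the density $p\,\rho(\cdot-a)$. The continuous functions $a\mapsto\partial_xU^a(a)$ converge uniformly on $[-1,1]$ to $u_x$, which changes sign at $0$. Hence they have zeros $a_L\to0$. Translating $a_L$ to the origin, we obtain
\[
-\Delta U=\rho h,\qquad \nabla U(0)=0 .
\]
Here $h$ is the product of $U$, its eigenvalue and the translate of $p$. With $h_\infty=\mu_jpu$, the difference $h-h_\infty$ is $o(1)(1+r)^{-4}$ and tends to zero in $C^1$ on $\{r\leq1\}$. Note that $h_\infty(0)>0$.

For real $x\neq0$ the Neumann function of $H$ gives
\begin{equation}\label{repr}
\frac{U(0)-U(x)}{x^2}=J_x[\rho h],\qquad
J_x[F]=\frac1{\pi x^2}\int_H\Bigl(\log\Bigl|1-\frac x\zeta\Bigr|+\re\frac x\zeta\Bigr)F .
\end{equation}
On a half-circle of radius $r$ the bracket has mean $\log^+(|x|/r)$, and its modulus has mean at most $C\min(|x|/r,x^2/r^2)$. Consequently
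\begin{align}
J_x[F]&=\int_0^1F(|x|s)\,s\log\frac1s\,ds&&\text{if $F$ is radial},\label{J1}\\
|J_x[F]|&\leq C\int_0^\infty F^*(r)\min\Bigl(1,\frac r{|x|}\Bigr)\frac{dr}r&&\text{if }|F|\leq F^*(r).\label{J2}
\end{align}

\smallskip
\emph{The boundary values of $U$.} Let $0<|x|\leq1$. By hypothesis $J_x[h_\infty]=(u(0)-u(x))/x^2\geq2b$ for some $b>0$. We may write $h-h_\infty$ as a constant of size $o(1)$ times the indicator of $\{r\leq1\}$, plus $o(1)\Lambda_1$. By~\eqref{rho1}, $(\rho-1)(h-h(0))=O(\kappa\Lambda_1)$. So~\eqref{J1} and~\eqref{J2} give, for large $L$,
\begin{equation}\label{split}
J_x[\rho h]\geq b+h(0)\,J_x[\rho-1].
\end{equation}

For $F^*=\mathcal R^*$ the integral in~\eqref{J2} is always $O(\kappa^2L)$. Thus $|J_x[\mathcal R]|\leq C_0\kappa^2L$ with $C_0$ absolute, and we fix $\gamma=12(C_0+1)$.

Suppose first that $\delta^{3/2}\leq|x|\leq1$, and write $T=T(|x|)$. The same integral is then $O(\kappa+\kappa^2T)$. For $|x|\leq\delta$ this holds because $T\geq L/2$. For $|x|\geq\delta$ we have $T=\log(1/|x|)$, so that $\mathbf 1$ contributes at most $T+1$, while $L\Lambda_\delta$ contributes at most
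\[
CL(\delta/|x|)^{1/2}=CLe^{-(L-T)/2}\leq C(T+1).
\]
The last two terms in~\eqref{rho2} are $O(\mathcal R^*)$, and by~\eqref{J1} the first contributes at least $\kappa^2(cT^2-C)$. Hence
\begin{equation}\label{far}
J_x[\rho-1]\geq\kappa^2(cT^2-CT)-C\kappa\geq-C'\kappa .
\end{equation}

Suppose now that $|x|\leq\delta^{3/2}$. Then $J_x[\psi_\delta]=J_{x/\delta}[\psi_1]$, which tends uniformly, as $L\to\infty$, to
\[
-\frac1{2\pi}\int_H\psi_1\re\zeta^{-2}
=-\frac1{2\pi}\int_0^\infty\frac{dr}{1+r^2}\int_0^\pi\sin\theta\cos2\theta\,d\theta=\frac16 .
\]
The radial term in~\eqref{rho2} makes a nonnegative contribution, so
\begin{equation}\label{near}
J_x[\rho-1]\geq(\gamma/12-C_0)\kappa^2L=\sqrt L .
\end{equation}

By~\eqref{repr} and~\eqref{split}--\eqref{near}, $U(x)<U(0)$ for $0<|x|\leq1$ when $L$ is large. On the rest of the boundary this holds by uniform convergence. Thus $U(0)$ is the largest boundary value. Letting $x\to0$ in the same estimates gives $U_{xx}(0)\leq-2h(0)\sqrt L$. Since $\rho(0)=1$,
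\[
U_{yy}(0)=-h(0)-U_{xx}(0)\geq(2\sqrt L-1)h(0)>0 .
\]
Therefore $U(iy)>U(0)$ for small $y>0$, which proves (iii).
\end{proof}

If $K\geq0$ and $\phi(t)=o(\log t)$, the surfaces $\sca_L$ with factor $p\rho_L$ have positive curvature $K_L$ and satisfy
\begin{equation}\label{conv}
\omega_\phi(\sca_L)\to\omega_\phi(\sca).
\end{equation}
Indeed, their curvature measure is $K\,dA-\frac12\Delta\log\rho_L\,dx\,dy$, and $\phi(|\sca_L|K_L)=o(L)$ uniformly by (ii). So the second summand and the exceptional set in (ii) contribute $o(1)$, and dominated convergence applies to the rest.

To prove Theorem~\ref{t1}, start with the flat metric of an ellipse of area $\pi$ which is so long that $\mu_m<\eps$. Multiplying $p$ by $e^{-s|z|^2}$ with $s>0$ small, we get $K>0$ and $\omega_\phi<\eps$. If $u$ and $v$ are orthonormal eigenfunctions with the same eigenvalue, the perturbation $p(1+suv)$ splits that eigenvalue, because its first variation matrix has the nonzero off-diagonal entry $-\mu\int u^2v^2dA$. After finitely many such steps $\mu_1,\ldots,\mu_m$ are simple.

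Now take in turn each of the functions $u=\pm u_j$, $2\leq j\leq m$. If its maximum is attained only in the interior, we do nothing. Otherwise it is attained at some $z_0\in\partial D$, and $u(z_0)>0$. Choose a smooth function $\varphi$, supported in $\{u>0\}$ and with zero normal derivative, whose restriction to $\partial D$ has a unique and nondegenerate maximum at $z_0$. On the support of $\varphi$ replace $p$ by
\[
-\frac{\Delta(u+s\varphi)}{\mu_j(u+s\varphi)} .
\]
For small $s>0$ this is a $C^\infty$-small change, after which $u+s\varphi$ is the $j^{\rm th}$ eigenfunction and Proposition~\ref{push} applies to it. By stability and~\eqref{conv}, everything achieved earlier persists if $s$ is small and $L$ is then large. Finally we restore the area $\pi$ by a constant factor close to $1$. \qed

\section{Proof of Theorem~\ref{t2}}

We normalise $|\sca|=1$ and assume the conclusions of Lemma~\ref{small}. In this section $c$ and $C$ are absolute constants. Suppose that a second eigenfunction $u$ has an interior critical point, which we move to $0$. Put
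\[
k=\mu_2/4,\qquad f=\partial u,\qquad w=-ku,\qquad w_0=w(0),
\]
choosing the sign of $u$ so that $w_0\geq0$. Then $\db f=pw$, $\partial w=-kf$ and $f(0)=0$.

\subsection{An energy inequality}
Let $Q(F)=\int(p^{-1}|\db F|^2-k|F|^2)$, so that $Q(f)=0$. We need the following form of the principle in~\cite{rohl}: if $F$ is Lipschitz and $\re(zF)=0$ on $\partial D$, then
\begin{equation}\label{rohl}
Q(F)\geq\Bigl(1-\frac{\mu_2}{\lambda_1}\Bigr)\int\frac{(\im\db F)^2}p .
\end{equation}
To see this, solve $\Delta(\alpha+i\beta)=4\db F$ for real functions $\alpha$ and $\beta$ with Neumann and Dirichlet conditions respectively. This is possible because $\re\int\db F=0$. The holomorphic function $z(F-\partial(\alpha+i\beta))$ is imaginary on $\partial D$ and vanishes at $0$, so it is zero. Hence
\[
4\int|F|^2=\int|\nabla\alpha|^2+|\nabla\beta|^2
\leq\int\frac{(\Delta\alpha)^2}{\mu_2p}+\frac{(\Delta\beta)^2}{\lambda_1p},
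\]
which is~\eqref{rohl}.

The next lemma is~\cite[Lemma 3.3]{djy}. We include a short proof.

\begin{lem}\label{proj}
There is a holomorphic $X\in C^\infty(\overline D)$ with $X(0)=\partial f(0)$ such that, with $V=f-zX$ and $\tau=p\,\partial(V/p)$,
\[
\int\frac{\sigma^2\tau}{pz}\,\bar z^n=0,\qquad n=0,1,\ldots
\]
\end{lem}

\begin{proof}
Write $X=\partial f(0)+zX_1$, $\varpi=(1-r^4)/p$ and $\varphi=(f-z\partial f(0))/z^2$. As $\partial(\sigma^2/z)=-(1-r^4)/z^2$, integration by parts turns the conditions into $\int\varpi(\varphi-X_1)\bar z^n=0$. Let $h_l$ be the holomorphic polynomial of degree at most $l$ which solves these equations for $n\leq l$. Test with $\partial_\theta^{2j}h_l$ and integrate by parts $j$ times in $\theta$. The angular derivatives of $\varpi$ are $O(\varpi)$, those of $\varpi\varphi$ are $O(\varpi/r)$, and a holomorphic function is controlled near $0$ by its $L^2(\varpi)$ norm. By induction on $j$, $\partial_\theta^jh_l$ is bounded in $L^2(\varpi)$ uniformly in $l$. So the coefficients of $h_l$ decay faster than any power, uniformly in $l$, and a subsequence converges in $C^\infty(\overline D)$ to the required $X_1$.
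\end{proof}

We have
\begin{equation}\label{dtau}
\db V=pw,\qquad \db\tau=p\bigl(\tfrac12KV-kf\bigr),
\end{equation}
and $V$, $\partial V$, $\tau$, $\db\tau$ all vanish at $0$. Thus $Y=V/\bar z$ and $\tau/z$ are Lipschitz, and $Z=V/z$ is bounded.

Extend $\sigma^2\tau/(pz)$ by zero and let $\chi$ be its convolution with $1/(\pi\bar z)$. Then $\chi\in C^1(\mathbb C)$, and $\chi$ vanishes outside $D$ by Lemma~\ref{proj}. By regularity for the Dirichlet problem it is smooth on $\overline D\setminus\{0\}$, and $\partial\chi=O(\sigma^2)$ forces $\chi=O(\sigma^3)$. So $G=p\chi/\sigma^2$ belongs to $C^1(\overline D)$, is smooth away from $0$, and satisfies
\begin{equation}\label{G}
\partial(\sigma^2G/p)=\sigma^2\tau/(pz).
\end{equation}

For $F\in H^1(D)$ we have the identities
\begin{align}
\int\frac{|\db(\sigma^2F)|^2}{p\sigma^2}&=\int p\sigma^2|\partial(F/p)|^2+\Bigl(\frac2p+\frac K2\sigma^2\Bigr)|F|^2,\label{B1}\\
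\int\frac p{\sigma^2}|\partial(\sigma^2F/p)|^2&=\int\frac{\sigma^2}p|\db F|^2+\Bigl(\frac2p-\frac K2\sigma^2\Bigr)|F|^2.\label{B2}
\end{align}
Both are the Bochner--Kodaira formula
\[
\int e^\psi|\db\varphi|^2=\int e^{-\psi}|\partial(e^\psi\varphi)|^2+e^\psi(\partial\db\psi)|\varphi|^2,
\]
with $e^\psi=p^{\mp1}\sigma^{-2}$ and with $\varphi=\sigma^2F$ and $\varphi=\sigma^2\bar F/p$ respectively. For smooth $F$ the boundary terms on circles approaching $\partial D$ are $O(\sigma)$, and the general case follows by density.

Following~\cite{djy}, set $F_+=z^2X+Y$ and $F_-=X+\bar z^2Y$. Since $f=zX+\bar zY$, the functions $(F_++F_-)/2$ and $(F_+-F_-)/(2i)$ equal $xf$ and $yf$ on $\partial D$. Applying~\eqref{rohl} to both of them gives
\begin{equation}\label{lower}
Q(F_+)+Q(F_-)\geq\frac16\int\frac{|R|^2}p,\qquad R=\db F_+-\overline{\db F_-}.
\end{equation}
Expanding the squares, we find
\begin{align*}
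|F_+|^2+|F_-|^2-2|f|^2&=\sigma^2(|X|^2+|Y|^2),\\
|\db F_+|^2+|\db F_-|^2-2|\db f|^2&=\sigma^{-2}|\db(\sigma^2Y)|^2-2|Y|^2 .
\end{align*}
As $Q(f)=0$ and $|Y|=|Z|$, identity~\eqref{B1} yields (compare~\cite[Lemma 3.2]{djy})
\[
Q(F_+)+Q(F_-)=I+\int\sigma^2\bigl[(\tfrac12K-k)|Z|^2-k|X|^2\bigr],\qquad I=\int\frac{\sigma^2|\tau|^2}{pr^2}.
\]
Using~\eqref{G} we compute $I$ in two ways, first by parts with~\eqref{dtau} and then by~\eqref{B2}:
\[
I=\re\int\sigma^2\bigl[kX+(k-\tfrac12K)Z\bigr]\bar G
=\int\frac{\sigma^2}p|\db G|^2+\Bigl(\frac2p-\frac K2\sigma^2\Bigr)|G|^2 .
\]
Writing $I$ as twice the first expression minus the second, we arrive at
\begin{multline}\label{ident}
Q(F_+)+Q(F_-)+\int\frac{\sigma^2|\db G|^2+2(1-kp\sigma^2)|G|^2}p\\
+k\int\sigma^2\bigl(|X-G|^2+|Z-G|^2\bigr)=\frac12\int K\sigma^2|Z-G|^2 .
\end{multline}
Define
\[
W=V-zG,\qquad v=|W|/\sqrt p,\qquad N=\sigma v/r,
\]
\[
\en=\int\frac{|R|^2+\sigma^2|\db G|^2+|G|^2}p+k\int\sigma^2|X-G|^2 .
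\]
Since $kp\sigma^2\leq11/12$, it follows from~\eqref{lower} and~\eqref{ident} that
\begin{equation}\label{energy}
\en\leq C\int K^+N^2\,dA .
\end{equation}

We also have
\begin{equation}\label{L2}
\int N^2dA+\int\sigma^2(w-w_0)^2dA\leq C\en .
\end{equation}
Indeed, $\sigma/\bar z$ is harmonic away from $0$ and vanishes on $\partial D$. Hence every smooth real function $\varphi=O(r^2)$ satisfies
\begin{equation}\label{ground}
\lambda_1\int\frac{\sigma^2\varphi^2}{r^2}dA\leq\int|\nabla(\varphi\sigma/\bar z)|^2=4\int\frac{\sigma^2}{r^2}|\partial\varphi|^2 .
\end{equation}
For $\varphi=u-u(0)-2\re\int_0^z\zeta X(\zeta)\,d\zeta$ we have $\partial\varphi=V$ and $\Delta(\varphi\sigma/\bar z)=4R$. The middle term is then at most $16\lambda_1^{-1}\int|R|^2/p$, so $\int\sigma^2|Z|^2\leq C\en$. As $\sigma^2\leq1/p$, also $\int\sigma^2|G|^2\leq\en$. This bounds the first term of~\eqref{L2}. Since $f/z=X+Z$, it also gives $k\int\sigma^2|f|^2/r^2\leq C\en$. Now~\eqref{ground} with $\varphi=w-w_0$ bounds the second term.

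In particular $\en>0$, and we scale $u$ so that $\en=1$.

\subsection{Exponential integrability}

\begin{prop}\label{expo}
We have $\int e^{cN^2}dA\leq C$.
\end{prop}

\begin{proof}
\emph{Step 1: pointwise relations.} Let
\[
\xi=p^{-1/2}\bigl(|R|+\sigma|\db G|+|G|\bigr)+\sqrt p\,\sigma|w-w_0|,
\]
so that $\int\xi^2\leq C$ by~\eqref{L2}. The implied constants in this step are absolute. From~\eqref{dtau}, \eqref{G} and the definition of $R$,
\begin{gather}
\db W=pw-z\db G,\qquad S:=p\,\partial(W/p)=-\frac{1+r^2}\sigma G,\label{W}\\
\bar z^2R=\sigma\bar zpw-V-\bar z^2\bar V.\label{R}
\end{gather}
Multiplying~\eqref{R} by $z$ gives
\[
(1+r^2)\re(zV)=\sigma r^2pw+O(r^3|R|),\qquad \sigma\im(zV)=O(r^3|R|).
\]
Together with~\eqref{W}, these imply
\begin{align}
\sigma v&\leq C(w_0\sigma\sqrt p+\xi),\label{size}\\
\re\db(\sigma^2W)&=\frac{\sigma^3pw_0}{1+r^2}+O(\sigma\sqrt p\,\xi)\geq-C\sigma\sqrt p\,\xi.\label{flux}
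\end{align}
Next, $p\,\db(v^2)=\bar W\db W+W\bar S$, and therefore
\begin{equation}\label{grad}
\db(v^2)=w_0\bar W+O(v\xi/\sigma),\qquad \sigma|\nabla v|\leq w_0\sigma\sqrt p+C\xi .
\end{equation}
The same formula gives $pr\,\partial_r(v^2)=2\re[\bar W(\bar z\db W+zS)]$. For $r\leq1/2$, \eqref{W} and~\eqref{R} show that $\bar z\db W+zS=W+O(r^2\sqrt p\,(v+\xi))$. Hence, almost everywhere,
\begin{equation}\label{radial}
|\partial_r(v/r)|\leq C(v+\xi)\qquad(r\leq1/2).
\end{equation}

Where $W\neq0$ we have
\[
\partial\db\log v=-\frac{Kp}4+\re\frac{\db S}W-\re\frac{S\,\db W}{W^2},
\]
\[
|\db\log v|^2=\frac14\Bigl|\frac{\db W}W+\frac{\bar S}{\bar W}\Bigr|^2\geq\re\frac{S\,\db W}{W^2}.
\]
Adding these, we get $\Delta v\geq-K^+pv-C\xi/\sigma^2$ on $\{v>0\}$. Let $B$ be a disc with centre $z_0$ and radius $s\leq\frac12\min(|z_0|,1-|z_0|)$, and let $h_B$ be the harmonic extension of $v|_{\partial B}$. By the maximum principle, $v-h_B$ is at most the Green potential in $B$ of $K^+pv+C\xi/\sigma^2$. The Green function of $B$ has $L^2$ norm at most $Cs$, and $P\leq1/100$. So
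\begin{equation}\label{mean}
v\leq h_B+\tfrac1{100}\max_{\overline B}v+Cs/\sigma(z_0)^2\qquad\text{in }B.
\end{equation}

\emph{Step 2: the level sets of $v$.} Let $d\nu=w_0^2\sigma^2dA$. We claim that, for all $\ell>0$,
\begin{equation}\label{levels}
\nu\{\ell\leq v\leq2\ell\}\leq C\log(e+w_0/\ell),\qquad\int w_0\sigma^2v\,dA\leq C .
\end{equation}
We may assume $w_0>0$. Put $t=\log(v/w_0)$. By~\eqref{L2},
\begin{equation}\label{top}
\int e^{2t}d\nu\leq\int N^2dA\leq C.
\end{equation}
By~\eqref{grad}, $2W\db t=w_0p+O(\sqrt p\,\xi/\sigma)$. Let $\Gamma\geq0$ be Lipschitz with compact support in $\mathbb R$. Expanding $2w_0\re\int\db(\Gamma(t)\sigma^2W)=0$, and using~\eqref{flux} and the Cauchy--Schwarz inequality, we obtain
\[
\int\Gamma'(t)\,d\nu\leq C\Bigl(\int(\Gamma(t)+|\Gamma'(t)|)^2d\nu\Bigr)^{1/2}.
\]
For $n\geq1$ let $\nu_n=\sup_{a\geq-n}\nu\{a\leq t\leq a+1\}$, which is finite. Intervals with $a\geq0$ are controlled by~\eqref{top}. For $-n\leq a\leq0$, let $\Gamma$ rise linearly from $0$ to $1$ on $[a,a+1]$, stay equal to $1$ until $2$, and fall linearly to $0$ on $[2,3]$. We get $\nu_n\leq C+C\sqrt{n\nu_n}$, that is, $\nu_n\leq Cn$. This is the first claim. With~\eqref{top} it gives $\int e^td\nu\leq C$, which is the second.

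\smallskip
\emph{Step 3: a bound for $r\geq1/3$.} We show that
\begin{equation}\label{outer}
N^2\leq C\log(e+w_0\sigma)\qquad(r\geq1/3).
\end{equation}
Fix such a point $z_0\in D$, and put $\sigma_0=\sigma(z_0)$ and $\ell=v(z_0)/4$. We may assume that $\sigma_0\ell$ exceeds a large absolute constant. By~\eqref{mean}, every circle of radius $s\leq\sigma_0/8$ about $z_0$ then contains a point where $v\geq2\ell$. So $\Phi=\min((v-\ell)^+,\ell)$ attains the value $\ell$ on each of these circles, and the mean of $\Phi^2+s^2|\nabla\Phi|^2$ over each of them is at least $c\ell^2$. Integrating in $s$,
\[
\sigma_0^2\ell^2\leq C\int\bigl(\Phi^2+\sigma^2|\nabla\Phi|^2\bigr)\leq C\int\sigma^2\bigl(\Phi^2+|\nabla\Phi|^2\bigr).
\]
The last step is Hardy's inequality, which follows from the identity $\int\Phi^2=\int\sigma\Phi(2\Phi+r\partial_r\Phi)$. By~\eqref{size} and~\eqref{grad} the right-hand side is at most
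\[
C+C\int_{\{v>\ell\}}(\ell/v)^2d\nu\leq C\log(e+w_0/\ell),
\]
where we have summed~\eqref{levels} over dyadic levels. As $1/\ell\leq\sigma_0$, this proves~\eqref{outer}.

\smallskip
\emph{Step 4: a bound near the origin.} Let $\Theta(r)=\log((e+w_0)/r)$. By~\eqref{radial} and Gronwall's lemma,
\[
\frac{v(re^{i\theta})}r\leq Cv(\tfrac12e^{i\theta})+C\int_r^{1/2}\xi(se^{i\theta})\,ds .
\]
So~\eqref{outer} and the Cauchy--Schwarz inequality give $\int_0^{2\pi}v^2d\theta\leq Cr^2\Theta(r)$ for $r\leq1/2$. Let
\[
b=\sup_{0<r\leq1/2}\frac v{r\sqrt{\Theta(r)}},
\]
which is finite because $W/z$ is bounded. For $|z_0|=r\leq1/3$, evaluate~\eqref{mean} at $z_0$ and average over radii $s\leq r/2$ with weight $s\,ds$. This gives
\[
v(z_0)\leq\bigl(C+\tfrac3{100}b\bigr)\,r\sqrt{\Theta(r)}.
\]
The range $1/3\leq r\leq1/2$ is covered by~\eqref{outer}, so $b\leq C$.

\smallskip
\emph{Step 5: conclusion.} By Steps 3 and 4 and the arithmetic--geometric mean inequality,
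\[
e^{cN^2}\leq\Bigl(\frac{e+w_0\sigma}r\Bigr)^{1/3}\leq(e+w_0\sigma)r+\frac2r
\]
on $D\setminus\{0\}$ for a suitable $c$. Where $N\geq1$ we have $r\leq\sigma v$, and hence $w_0\sigma r\leq w_0\sigma^2v$. Finally $\int r^{-1}dA\leq C$ by Lemma~\ref{small}. The proposition now follows from~\eqref{levels}.
\end{proof}

Combining~\eqref{energy}, \eqref{young} and Proposition~\ref{expo}, we have
\[
1=\en\leq C\,\omega_{\log}(\sca)\log\frac e\kappa+C\kappa\qquad(0<\kappa\leq1).
\]
Fixing $\kappa$ with $C\kappa\leq1/2$, we see that $\omega_{\log}(\sca)$ is bounded below by a positive absolute constant. This proves Theorem~\ref{t2}. \qed

\begin{proof}[Proof of Corollary~\ref{c3}]
Theorem~\ref{t2} gives $\eps\log(e+M(\eps))\geq c_0$, which is the lower bound. For the upper bound take the flat metric $p=e^{s(x^2-y^2)}$ with $s>0$ small and fixed. The double second eigenvalue of the Euclidean disc splits to first order in $s$. Thus $\mu_2$ is simple, with an eigenfunction $C^2$-close to $J_1(j'_{1,1}r)\cos\theta$, where $J_1$ is the Bessel function. Proposition~\ref{push} with $L=\pi\gamma/(2\eps)$ produces a positively curved counterexample with total curvature $\eps$ and $|\sca|\max K=O(e^{2L})$.
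\end{proof}

\end{document}
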